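# Dominating admissible estimators in pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An estimator is immune to the Stein effect if it stays admissible whenever it is paired, under summed loss, with an admissible estimator from an independent problem. Johnstone and Lalley (1984) asked whether a generalized Bayes estimator that is not proper Bayes can be immune. We show that for a normal mean in any dimension, and in a large class of other problems, the immune estimators are exactly the proper Bayes ones. In an arbitrary model, immune forecasts of countably many bounded quantities must be Bayes for a finitely additive prior with a countably additive predictive distribution.

*Key words:* admissibility, dominance, finitely additive prior, proper Bayes, proper scoring rule, Stein effect.

## 1. Introduction

Admissibility need not survive when independent problems are solved together and their losses are added. The usual estimator is admissible for one normal mean or two, but not for three [Stein (1956)]. Proper Bayes estimators escape this effect: in the terminology of Gutmann (1984), they are *immune* to it. Johnstone and Lalley (1984) asked whether any other generalized Bayes estimator is immune, a question recently recalled by Roshka (2026).

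We show that none is (Corollary 1). Every estimator that is not proper Bayes becomes inadmissible when paired with a suitable admissible estimator of one further normal mean. The second estimator can be taken uniformly as close as we like to the usual one. The same holds for general losses in a class of problems that includes the continuous regular exponential families (Theorem 2 and Corollary 2). In these problems, a purely frequentist requirement singles out the countably additive priors. Theorem 3 describes what remains true without regularity conditions.

The method comes from Schervish, Seidenfeld and Kadane (2014), who study sums of scores for countably many forecasts. They express a change of forecast as a bet plus a nonnegative premium. Countably many bets can win for sure against a merely finitely additive probability, and yet no rival forecasts need dominate, because the premiums cannot be covered. Dominating forecasts do appear when the stakes can be matched so that the outcomes of the bets cancel. We show that an admissible estimator that is not proper Bayes is in the first situation. We then use an independent problem to supply the matching stakes.

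## 2. Results of Gutmann and of Johnstone and Lalley

Section 2.1 fixes the notion of dominance. Section 2.2 reviews immunity.

### 2.1. Dominance

A decision problem consists of distributions $\{P_\theta:\theta\in\Theta\}$ for an observation $X$, a measurable space of actions, and a loss $L(\theta,a)\ge0$ that is measurable in $a$. Procedures may be randomized. The risk of $\delta$ is $R(\theta,\delta)\in[0,\infty]$.

**Definition 1.** A procedure $\delta'$ *dominates* $\delta$ if $R(\theta,\delta')\le R(\theta,\delta)$ for all $\theta$, with strict inequality for some $\theta$. An undominated procedure is *admissible*. A procedure is *proper Bayes* if it minimizes $\int R(\theta,\cdot)\,d\pi(\theta)$ for some countably additive probability $\pi$, and the minimum is finite.

Admissibility alone does not deliver countable additivity. For bounded loss, Heath and Sudderth (1978) identify the extended admissible procedures with the Bayes procedures for finitely additive priors. Duanmu, Roy and Schrittesser (2021) characterize admissibility by priors with infinitesimal masses. Appendix A gives our conventions on finitely additive priors and their predictive distributions.

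### 2.2. Immunity

Consider a second problem with parameter $\eta$, observation $Y$ and risk $R'$. In the *sum* of the two problems, $(\theta,\eta)$ ranges over all pairs, $X$ and $Y$ are independent, and the losses are added. Each of the two actions may depend on both observations. We write $(\delta,d)$ for the procedure that applies $\delta$ to $X$ and $d$ to $Y$.

**Definition 2.** A *partner* is an admissible procedure $d$, in any second problem, whose risk is everywhere finite. A procedure $\delta$ is *immune* if $(\delta,d)$ is admissible in the sum for every partner $d$.

Gutmann (1982) showed that the Stein effect does not occur among problems with finite sample spaces. The following sufficient condition is essentially that of Gutmann (1984), in a form that allows finite additivity. All proofs are in Appendix B.

**Lemma 1.** *Let $\Pi$ be a countably additive prior or, if the loss is bounded, a finitely additive prior with a countably additive predictive distribution. Suppose that $\delta$ is Bayes for $\Pi$ with finite Bayes risk, and that all Bayes procedures for $\Pi$ have the same risk function. Then $\delta$ is immune.*

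Brown (1971) showed that a generalized Bayes estimator of a normal mean, with $\delta(x)-x$ bounded, is admissible exactly when an associated diffusion is recurrent. Johnstone and Lalley (1984) studied pairs of estimators through products of such diffusions. We have not checked exactly which cases of their question are decided by their product criteria, and we claim no priority for those cases. The argument below does not use diffusions. In the first problem it needs no bound on $\delta(x)-x$, no symmetry, and neither normality nor quadratic loss.

## 3. Background on scores, bets and normal means

Schervish, Seidenfeld and Kadane (2014) score a forecast $a$ of a quantity $x$ by

$$g(x,a)=\int_a^x(x-v)\,d\lambda(v),\tag{1}$$

where $\lambda$ is equivalent to Lebesgue measure and finite on bounded intervals. Such rules are strictly proper, and squared error is one of them. Their basic identity can be written

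$$g(x,b)-g(x,a)=(x-a)\int_b^a d\lambda+\int_b^a(a-v)\,d\lambda(v).\tag{2}$$

The first term is a bet on $x$ at price $a$. The second is a nonnegative premium.

We need the expected value of (2) in one special case. Let $Y\sim N(\eta,1)$, with squared error loss, and let $\varphi$ be the standard normal density. For a Lipschitz function $V$, put $m=e^V*\varphi$. The generalized Bayes estimator for the prior density $e^V$ is

$$d_V(y)=y+m'(y)/m(y).$$

If $q/m$ is bounded and Lipschitz, integration by parts [Stein (1981)] gives

$$R'(\eta,d_V-q/m)-R'(\eta,d_V)=E_\eta\left[-\frac{2q'(Y)}{m(Y)}+\frac{q(Y)^2}{m(Y)^2}\right].\tag{3}$$

The bet lowers the risk where $q$ increases and raises it where $q$ decreases. So $q$ carries risk from one part of the line to another, and the premium is the charge for doing so.

Let $d$ estimate a normal mean vector, and let $G$ be a finite measure under which $d$ has finite integrated risk. The *regret* $r(G,d)$ is that integrated risk minus its infimum over all estimators. A *Blyth sequence* for $d$ is a sequence $G_j$ with $r(G_j,d)\to0$ and $\inf_jG_j(K)>0$ for some compact $K$. A product prior has a product posterior, so

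$$r\bigl(F\times G,(\delta,d)\bigr)=|G|\,r(F,\delta)+|F|\,r(G,d),\tag{4}$$

where $|\cdot|$ denotes total mass. The next lemma collects facts that go back to Blyth (1951), Brown (1971) and Eaton (1992).

**Lemma 2.** *(i) An estimator with a Blyth sequence is admissible.*

*(ii) Let $V$ have Lipschitz constant $\gamma\le1$. Then $m\ge e^{V-1}$ and $|d_V(y)-y|\le\gamma$. There is an absolute constant $C$ such that, whenever $u$ is bounded and Lipschitz and $dG=u^2e^V\,d\eta$ is finite,*

$$r(G,d_V)\le C\int (u')^2e^V\,d\eta .$$

The obvious partners do not suffice to answer the question.

**Example 1.** Let $\delta$ be the generalized Bayes estimator of one normal mean for the improper prior density $(1+|\theta|)^{-1}$. Take $u(\theta)=\min\{1,(2-|\theta|/\rho)^+\}$. The truncated prior has mass $O(\log\rho)$, and Lemma 2 bounds the regret by $O(\rho^{-2})$. For the flat prior, the same $u$ gives mass $O(\rho)$ and regret $O(\rho^{-1})$. Let $\rho\to\infty$ and apply (4) repeatedly. Any finite number of copies of $\delta$ are jointly admissible, even together with the usual estimator of one more mean. Nevertheless, Corollary 1 shows that $\delta$ is not immune.

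## 4. Dominance in the sum of two problems

Section 4.1 gives a condition for failure of immunity in an arbitrary problem. Section 4.2 verifies it for procedures that are not proper Bayes. Section 4.3 treats countably many forecasts in an arbitrary model.

### 4.1. Rolling over a bet

**Definition 3.** A *rollover scheme* against $\delta$ consists of events $S_k$, procedures $\delta_k$ and numbers $t_k>0$, for $k\ge1$, such that

$$R(\theta,\delta_k)\le R(\theta,\delta)+t_k\bigl[P_\theta(S_{k+1})-2P_\theta(S_k)\bigr]\quad\text{for all }\theta,k.\tag{5}$$

We also require $P_\theta(S_1)>0$ for some $\theta$ with $R(\theta,\delta)<\infty$.

Each rival $\delta_k$ gains two units on $S_k$ and owes one unit on $S_{k+1}$. The pattern resembles the Ponzi schemes of Block and Weinberger (1992). If the $k$th risk difference is given weight $2^{-k}/t_k$, the debts cancel and a sure gain of $P_\theta(S_1)$ remains. This need not make $\delta$ inadmissible, since the weights may have infinite sum and then cannot be normalized to probabilities.

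**Example 2.** Let $X\sim N(\theta,1)$ and $\delta(x)=x$. Put $S_k=[-5^k,5^k]$ and $t_k=25^{-k}/2$. Let $b_k(x)=-t_kx$ on $S_k$, let $b_k$ return linearly to zero at the endpoints of $S_{k+1}$, and let it vanish beyond them. Then $2b_k'+b_k^2\le t_k(1_{S_{k+1}}-2\cdot1_{S_k})$ almost everywhere. By (3), the estimators $\delta_k(x)=x+b_k(x)$ form a rollover scheme against the admissible estimator $\delta$.

One additional normal mean turns the sure gain into dominance.

**Theorem 1.** *Suppose that there is a rollover scheme against $\delta$, and let $0<\gamma\le1$. There is a function $V$ with Lipschitz constant $\gamma$ such that $d_V$ is admissible and $(\delta,d_V)$ is dominated. The improvement is strict at every $(\theta,\eta)$ with $R(\theta,\delta)<\infty$ and $P_\theta(S_1)>0$.*

The prior $e^V$ alternates between high peaks and valleys of fixed height. The valleys make $d_V$ admissible. When $Y$ falls on the $k$th peak, the rival uses $\delta_k$ with a small probability. The debt that this creates on $S_{k+1}$ is carried by (3) to the next peak. There the gain from $\delta_{k+1}$ pays both the debt and the premium.

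### 4.2. Regular problems

Let the action space be a separable metric space, and let $B_n$ be the open ball of radius $n$ about a fixed action. Put

$$\omega_n(\theta)=\sup_{a,b\in B_n}|L(\theta,a)-L(\theta,b)|.$$

**Definition 4.** A problem is *regular* if the following conditions hold.

- **(R1)** $\Theta$ is a locally compact separable metric space, and the sample $\sigma$-field is countably generated. The $P_\theta$ have jointly measurable, strictly positive densities $p_\theta(x)$ with respect to a $\sigma$-finite measure $\mu$. The map $\theta\mapsto P_\theta$ is continuous in total variation.
- **(R2)** $L$ is continuous in each argument separately, and each $\omega_n$ is locally bounded.
- **(R3)** There are events $A_1\subset A_2\subset\cdots$ that exhaust the sample space, with $\mu(A_1)>0$ and the following property. For every $n$ and $\varepsilon>0$ there are an index $n'$ and a compact $K\subset\Theta$ such that
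$$\bigl(1+\omega_n(\theta)\bigr)P_\theta(A_n)\le\varepsilon P_\theta(A_{n'})\quad\text{for }\theta\notin K.$$
- **(R4)** Some procedure has bounded risk. For each proper prior, all Bayes procedures have the same risk function.

Condition (R3) says that the data move away when the parameter does. Under (R1), the second half of (R4) holds for strictly convex losses, because the posterior expected loss then has at most one minimizer where it is finite.

**Lemma 3.** *In a regular problem, let $\delta$ be nonrandomized, with finite risk at some $\theta$. If $\delta$ is not proper Bayes, there is a rollover scheme against it with $S_1=A_1$.*

**Theorem 2.** *Let $\delta$ be a nonrandomized procedure in a regular problem, and let $0<\gamma\le1$. The following are equivalent.*

1. *$\delta$ is proper Bayes.*
2. *$\delta$ is immune.*
3. *$(\delta,d)$ is admissible for every admissible generalized Bayes estimator $d$ of a univariate normal mean with $\sup_y|d(y)-y|\le\gamma$.*

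Condition (R3) cannot be omitted.

**Example 3.** This is Example 3 of Schervish, Seidenfeld and Kadane (2014), with unit weights. Let $\Theta=\{1,2,\dots\}$, and suppose that there are no data. The action is a sequence $a$ in the unit ball of $\ell^2$, and the loss is $\sum_i(1_{\{\theta=i\}}-a_i)^2$. Every condition except (R3) holds.

Under a proper prior, the Bayes action is the sequence of prior probabilities. Hence $a=0$ is not proper Bayes. Under a finitely additive prior that vanishes on singletons, the expected loss is $1+\|a\|^2$, so $a=0$ is the unique Bayes action. The predictive distribution is trivial, and Lemma 1 shows that $a=0$ is immune.

### 4.3. Countably many forecasts in an arbitrary model

Example 3 suggests that, in general, immunity constrains the predictive distribution rather than the prior. The next theorem makes this precise. It assumes no topology on $\Theta$ and no dominating measure.

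**Theorem 3.** *Let the sample $\sigma$-field be countably generated. Let $\tau(\theta)$ and the actions lie in the closed unit ball of $\ell^2$, and let $L(\theta,a)=\sum_i(\tau_i(\theta)-a_i)^2$. Let $\delta$ be nonrandomized.*

*(i) If $\delta$ is immune, then it is Bayes for a finitely additive prior whose predictive distribution $Q$ is countably additive.*

*(ii) If $\delta$ is Bayes for such a prior, and $P_\theta\ll Q$ for all $\theta$, then $\delta$ is immune.*

## 5. Normal means and exponential families

The first corollary answers the question of Johnstone and Lalley.

**Corollary 1.** *Let $X\sim N_p(\theta,I)$, with $p\ge1$ and squared error loss. A nonrandomized estimator $\delta$ is immune if and only if it is proper Bayes. If it is not proper Bayes, then for each $\gamma>0$ there is an admissible estimator $d$ of one normal mean, with $\sup_y|d(y)-y|\le\gamma$, such that $(\delta,d)$ is inadmissible for the $p+1$ means.*

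It is a special case of the next result.

**Corollary 2.** *Let $p_\theta(x)=\exp\{\theta\cdot T(x)-\psi(\theta)\}$, on a countably generated sample space, where $\Theta$ is the full natural parameter space. Suppose that $\Theta$ is open and that $T(X)$ has a Lebesgue density. Assume (R2) and (R4), and suppose that each $\omega_n$ is bounded by a polynomial in $|\theta|$. Then the three statements of Theorem 2 are equivalent.*

Corollary 2 covers each of the following.

- A normal mean vector with unknown covariance $\Sigma$, under Mahalanobis loss, given more observations than dimensions.
- The matrix $\Sigma$ in that model, under Stein's loss $\operatorname{tr}(a\Sigma^{-1})-\log\det(a\Sigma^{-1})-p$. Actions carry the metric $\|\log a-\log b\|$.
- A bounded continuous function of $\theta$ in any family of Corollary 2, scored by any rule of the form (1).

In the first two cases, the loss is strictly convex, its differences are affine in the natural parameter, and the usual estimator has constant risk. In the third, (2) bounds $\omega_n$, and strict propriety makes the Bayes action unique.

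The partner in Corollary 1 has to depend on $\delta$. The hypothesis of the next result is the classical necessary condition for admissibility of Stein (1955) and Farrell (1968).

**Proposition 1.** *Let $d$ be an estimator of a normal mean vector that has a Blyth sequence. There is an admissible estimator $\delta$ of one normal mean, not proper Bayes, such that $(\delta,d)$ is admissible.*

## 6. Summary

In a regular problem, every procedure that is not proper Bayes and has finite risk somewhere is exposed to a countable family of bets with a sure gain. It may still be admissible, because the bets cannot be combined into one procedure. They can always be combined once a suitable estimator of one further normal mean is scored with it. Hence the proper Bayes procedures are exactly those that can be paired safely with every partner.

Two limitations remain. Theorem 2 does not cover discrete families with degenerate boundary distributions, such as the full Poisson family. For arbitrary models, the necessary and the sufficient conditions in Theorem 3 differ by the requirement $P_\theta\ll Q$.

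## Appendix A: Finitely additive priors

When we speak of a proper prior, we assume that the model and the loss are jointly measurable. A *finitely additive prior* is a positive linear functional $\Pi$ on all bounded functions of $\theta$, with $\Pi[1]=1$. For bounded loss, $\delta$ is *Bayes* for $\Pi$ if it minimizes $\Pi[R(\cdot,\delta)]$.

The *predictive distribution* of $\Pi$ is $Q(A)=\Pi[P_\cdot(A)]$. Uniform approximation by simple functions gives $\Pi[E_\cdot f]=\int f\,dQ$ for bounded measurable $f$. We abbreviate this integral to $Qf$.

**Lemma 4.** *Let the loss be bounded, and let $Q$ be a probability on the sample space. Suppose that $\delta$ is not Bayes for any finitely additive prior with predictive distribution $Q$. Then there are a procedure $\delta'$ and a bounded measurable $f$ such that $Qf>0$ and*

$$R(\theta,\delta')+E_\theta f\le R(\theta,\delta)\quad\text{for all }\theta.$$

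## Appendix B: Proofs of results

### B.1. Proof of Lemma 1

Let $d$ be a partner, and let $(\delta^*,d^*)$ be the components of a procedure in the sum whose risk is nowhere larger than that of $(\delta,d)$. Let $\delta_\eta$ be the procedure in the first problem that simulates $Y$ under $\eta$ and applies $\delta^*$. Put $f_\eta(x)=R'(\eta,d^*(x,\cdot))$. Then

$$R(\theta,\delta_\eta)+E_\theta f_\eta\le R(\theta,\delta)+R'(\eta,d).\tag{6}$$

Replace $f_\eta$ by $\min(f_\eta,N)$, apply $\Pi$, and let $N\to\infty$. Since the predictive distribution $Q$ is countably additive,

$$\Pi[R(\cdot,\delta_\eta)]+Qf_\eta\le\Pi[R(\cdot,\delta)]+R'(\eta,d).$$

As $\delta$ is Bayes, $Qf_\eta\le R'(\eta,d)$ for all $\eta$. But $Qf_\eta$ is the risk of the procedure in the second problem that simulates $X$ from $Q$ and applies $d^*$. Admissibility of $d$ forces equality. Hence each $\delta_\eta$ is Bayes, and $R(\cdot,\delta_\eta)=R(\cdot,\delta)$.

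If $R(\theta,\delta)=\infty$, both sides of (6) are infinite. Otherwise (6) gives $E_\theta f_\eta\le R'(\eta,d)$ for all $\eta$. Simulating $X$ from $P_\theta$ again forces equality. So (6) is never strict. ∎

### B.2. Proof of Lemma 2

(i) Suppose that $d^*$ dominates $d$. Let $s(y)$ be the mean squared distance between the action of $d^*$ at $y$ and $d(y)$. Then $s$ is not almost everywhere zero. The procedure that announces the midpoint of the two actions has risk at most

$$R'(\eta,d)-\tfrac14E_\eta\min(s,1).$$

The subtracted term is continuous and positive in $\eta$, so it is at least some $c>0$ on $K$. Thus $r(G_j,d)\ge c\,G_j(K)$, a contradiction.

(ii) Put $w=e^V$, and let $Z$ be standard normal. Jensen's inequality gives

$$m(y)\ge w(y)\,Ee^{-|Z|}\ge w(y)/e.$$

Also $m'=(V'w)*\varphi$, so $|m'|\le\gamma m$.

Let $E^y$ denote posterior expectation under $w$. The Bayes estimator for $G$ is $E^y[\eta u^2]/E^y[u^2]$, so

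$$r(G,d_V)=\int m(y)\,\frac{\operatorname{Cov}^y(\eta,u^2)^2}{E^y[u^2]}\,dy.$$

Take independent posterior draws $\eta_1,\eta_2$, and write $u_i=u(\eta_i)$. The covariance equals $\tfrac12E^y[(\eta_1-\eta_2)(u_1-u_2)(u_1+u_2)]$. By the Cauchy–Schwarz inequality,

$$r(G,d_V)\le\iint(\eta_1-\eta_2)^2(u_1-u_2)^2k(\eta_1,\eta_2)\,d\eta_1d\eta_2,$$

where

$$k(\eta_1,\eta_2)=w(\eta_1)w(\eta_2)\int\frac{\varphi(y-\eta_1)\varphi(y-\eta_2)}{m(y)}\,dy.$$

Put $z=\eta_1-\eta_2$. For each $v$ between $\eta_1$ and $\eta_2$, we have $w(\eta_1)\le e^{|z|}w(v)$ and $w(\eta_2)/m(y)\le e^{1+|y-\eta_2|}$. Hence $k(\eta_1,\eta_2)\le w(v)\kappa(z)$, where

$$\kappa(z)=e^{1+|z|}\int e^{|s|}\varphi(s)\varphi(s-z)\,ds.$$

Moreover, $(u_1-u_2)^2$ is at most $|z|$ times the integral of $u'(v)^2$ between $\eta_1$ and $\eta_2$. Integrating over $\eta_2$ with $z$ fixed gives the claim, with $C=\int z^4\kappa(z)\,dz<\infty$. ∎

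### B.3. Proof of Theorem 1

*The partner.* Put

$$h_k=2+\log^+(1/t_k),\qquad z_1=0,\qquad z_{k+1}=z_k+2h_k/\gamma.$$

Let $V=0$ on $(-\infty,0]$, and let

$$V(y)=\gamma\min(y-z_k,\ z_{k+1}-y)\quad\text{on }[z_k,z_{k+1}].$$

Then $V\ge0$, so $m\ge1$.

Define $u_N$ as follows. It vanishes to the left of $-N$ and rises linearly to $1$ at $0$. It falls linearly by $1/N$ on each interval $[z_k,z_k+1]$ with $2\le k\le N+1$. It is constant on the intervening intervals and zero afterwards. Since $e^V\le e$ wherever $u_N$ falls,

$$\int(u_N')^2e^V\le(1+e)/N.$$

Each measure $u_N^2e^V\,d\eta$ gives mass at least $1$ to $[0,1]$. By Lemma 2, $d_V$ is admissible.

Let $I_k$ be the interval of length one centered at the midpoint of $[z_k,z_{k+1}]$. Let $J_k$ be the smallest interval containing $I_k$ and $I_{k+1}$. No point lies in more than two of the $J_k$. The bound $m\ge e^{V-1}$ gives

$$t_k\,m\ge1\ \text{ on }I_k,\qquad\int_{J_k}\frac{dy}{m(y)}\le\frac{4e}{\gamma}.\tag{7}$$

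Put $\varepsilon=\gamma/(8e)$ and

$$v_k(\eta)=\varepsilon\,E_\eta\!\left[\frac{1_{I_k}(Y)}{m(Y)}\right]>0.$$

Note that $\sum_kv_k\le\varepsilon$, so the series below converge absolutely.

*The rival in the first problem.* When $Y\in I_k$, use $\delta_k(X)$ with probability $\varepsilon/(t_km(Y))$, which is at most one by (7). In all other cases use $\delta(X)$. The overall probability of using $\delta_k$ is $v_k/t_k$, and the choice is independent of $X$. By (5), the risk in the first problem is at most

$$R(\theta,\delta)+\sum_kv_k\bigl[P_\theta(S_{k+1})-2P_\theta(S_k)\bigr].\tag{8}$$

*The rival in the second problem.* Put

$$\beta_k=\frac\varepsilon2+\varepsilon^2\int_{J_k}\frac{dy}{m(y)},\qquad
q_k(y)=\int_{-\infty}^y\left[\frac\varepsilon2\,1_{I_k}+\frac{\varepsilon^2}{m}\,1_{J_k}-\beta_k1_{I_{k+1}}\right].$$

By (7), $\beta_k\le\varepsilon$. The function $q_k$ vanishes outside $J_k$. It is the difference of two functions with values in $[0,\beta_k]$, so $|q_k|\le\varepsilon$. Define

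$$q(x,y)=\sum_k1_{S_{k+1}}(x)\,q_k(y),$$

and estimate $\eta$ by $d_V(Y)-q(X,Y)/m(Y)$.

For fixed $x$, the function $q/m$ is bounded and Lipschitz in $y$. At most two terms of $q$ are nonzero at any point, so

$$q(x,y)^2\le2\varepsilon^2\sum_k1_{S_{k+1}}(x)1_{J_k}(y).$$

The middle term in $q_k'$ therefore pays the premium, and for almost every $y$,

$$\frac{q^2}{m}-2\,\partial_yq\le\varepsilon\sum_k1_{S_{k+1}}(x)\bigl[2\cdot1_{I_{k+1}}(y)-1_{I_k}(y)\bigr].$$

Apply (3) conditionally on $X$. The risk in the second problem is at most

$$R'(\eta,d_V)+\sum_kP_\theta(S_{k+1})\,[2v_{k+1}-v_k].\tag{9}$$

*The sum.* When (8) and (9) are added, every term of the two series cancels except one. The total risk is at most

$$R(\theta,\delta)+R'(\eta,d_V)-2v_1(\eta)P_\theta(S_1).\qquad∎$$

### B.4. Proof of Lemma 3

It suffices to show that, for each $n$, there are $N>n$, $t>0$ and a procedure $\delta'$ with

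$$R(\theta,\delta')\le R(\theta,\delta)+t\bigl[P_\theta(A_N)-2P_\theta(A_n)\bigr]\quad\text{for all }\theta.\tag{10}$$

Iterating from $n=1$ then gives the scheme. Suppose that (10) is impossible for some $n$. We construct a proper prior for which $\delta$ is Bayes. The passage to the limit follows the complete class arguments of Sacks (1963) and Brown (1971).

*Elementary rivals.* Fix a countable dense set of actions and a countable algebra that generates the sample $\sigma$-field. Put $D_l=A_l\cap\{x:\delta(x)\in B_l\}$. For each $l$, each $a\in B_l$ in the dense set, and each $H$ in the algebra, consider the procedure equal to $a$ on $H\cap D_l$ and to $\delta$ elsewhere. Its risk is $R(\theta,\delta)+\Delta(\theta)$, where

$$\Delta(\theta)=\int_{H\cap D_l}\bigl[L(\theta,a)-L(\theta,\delta(x))\bigr]\,dP_\theta(x).$$

We have $|\Delta(\theta)|\le\omega_l(\theta)P_\theta(A_l)$. By (R1), (R2) and bounded convergence, $\Delta$ is continuous. Enumerate these functions as $\Delta_1,\Delta_2,\dots$, and let $\Delta_0=0$ correspond to $\delta$ itself.

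*Separation.* For $N>n$, put

$$F_j(\theta)=N\Delta_j(\theta)+2P_\theta(A_n)-P_\theta(A_N),\qquad0\le j\le N.$$

No convex combination of the $F_j$ is everywhere nonpositive, since the corresponding mixture of procedures would satisfy (10) with $t=1/N$. Consequently, the convex hull of the vectors $(F_0(\theta),\dots,F_N(\theta))$ meets the open positive orthant. Otherwise a separating hyperplane would supply such a combination.

Thus there is a finitely supported measure $\pi_N$ with $\int F_j\,d\pi_N>0$ for all $j\le N$. After rescaling it,

$$\int P_\theta(A_n)\,d\pi_N=1,\qquad\int P_\theta(A_N)\,d\pi_N<2,\qquad\int\Delta_j\,d\pi_N>-\frac2N\quad(j\le N).\tag{11}$$

*The limit.* The function $P_\theta(A_n)$ is continuous and positive, so the masses $\pi_N(K)$ are bounded for each compact $K$. Pass to a subsequence that converges vaguely to a measure $\pi$. By (11) and lower semicontinuity, $\int P_\theta(A_l)\,d\pi\le2$ for every $l$. Letting $l\to\infty$ gives $\pi(\Theta)\le2$.

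Let $f$ be continuous, with $|f(\theta)|\le(1+\omega_l(\theta))P_\theta(A_l)$ for some $l$. Given $\varepsilon>0$, choose $l'$ and $K$ from (R3). The integral of $|f|$ outside $K$ is at most $2\varepsilon$ under $\pi$, and also under $\pi_N$ once $N\ge l'$. Using a compactly supported cutoff equal to one on $K$, we conclude that $\int f\,d\pi_N\to\int f\,d\pi$. Hence

$$\int P_\theta(A_n)\,d\pi=1,\qquad\int\Delta_j\,d\pi\ge0\quad\text{for all }j.$$

In particular, $\pi\ne0$. By (R2) and (R3), we also have $\int\omega_l(\theta)P_\theta(A_l)\,d\pi<\infty$ for every $l$.

*The Bayes property.* Fix $l$ and a point $a\in B_l$ of the dense set. By Fubini's theorem, the function

$$x\mapsto\int\bigl[L(\theta,a)-L(\theta,\delta(x))\bigr]p_\theta(x)\,d\pi(\theta)\tag{12}$$

is $\mu$-integrable on $D_l$. Its integral over $H\cap D_l$ is nonnegative for every $H$ in the generating algebra. It is therefore nonnegative almost everywhere on $D_l$.

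Discard the countably many exceptional sets. Also discard, for each $l$, the null set of $x\in A_l$ with $\int\omega_l(\theta)p_\theta(x)\,d\pi=\infty$. For any remaining $x$ and any action $a$, choose $l$ with $x\in D_l$ and $a\in B_l$. Approximating $a$ from the dense set and using dominated convergence shows that (12) is nonnegative.

So $\delta(x)$ minimizes posterior expected loss for almost every $x$, and $\delta$ minimizes the Bayes risk for $\pi/\pi(\Theta)$. The minimum is finite by (R4). Thus $\delta$ is proper Bayes, a contradiction. ∎

### B.5. Proofs of Theorem 2 and Corollaries 1 and 2

In Theorem 2, statement 1 implies statement 2 by Lemma 1 and (R4). Statement 2 implies statement 3, since the estimators there have bounded risk.

Suppose that $\delta$ is not proper Bayes. If its risk is identically infinite, it is dominated by a procedure with bounded risk, and statement 3 fails with $d(y)=y$. Otherwise, Lemma 3, Theorem 1 and Lemma 2(ii) show that statement 3 fails. This proves Theorem 2.

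For Corollary 2, condition (R1) follows from Scheffé's lemma, and we must verify (R3). Let $\nu$ be the image of $\mu$ under $T$, and let $U$ be the interior of the convex hull of its support. The boundary of $U$ is Lebesgue null, so we may discard a null set and assume that $T\in U$. Choose increasing compact sets $C_l\subset U$, with $\nu(C_1)>0$, that eventually contain each compact subset of $U$. Put

$$A_l=T^{-1}(C_l),\qquad Z_l(\theta)=\int_{C_l}e^{\theta\cdot t}\,d\nu(t).$$

Then $P_\theta(A_n)/P_\theta(A_l)=Z_n(\theta)/Z_l(\theta)$.

Fix $n$ and $\varepsilon$, and put $h(u)=\max_{t\in C_n}u\cdot t$. For each unit vector $u$, some compact subset of $U$ with positive $\nu$-measure lies in $\{t:u\cdot t>h(u)\}$. The strict inequality persists, with a margin, for nearby $u$. By compactness of the sphere there are $l$ and $\rho,c>0$ such that

$$\nu\{t\in C_l:u\cdot t\ge h(u)+\rho\}\ge c\quad\text{for every unit vector }u.$$

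Hence $Z_n(\theta)/Z_l(\theta)\le\nu(C_n)c^{-1}e^{-\rho|\theta|}$. Since $\omega_n$ grows at most polynomially, the inequality in (R3) holds for all $n'\ge l$ once $|\theta|$ exceeds some $M$.

On $\Theta\cap\{|\theta|\le M\}$, the function $(1+\omega_n)Z_n$ is bounded by some $M_0$. Consider the decreasing compact subsets of Euclidean space

$$K_j=\{\theta:|\theta|\le M,\ Z_j(\theta)\le M_0/\varepsilon\}.$$

Outside $\Theta$ we have $Z_j\uparrow\infty$. Because $\Theta$ is open, the sets $K_j\setminus\Theta$ are compact, and they have empty intersection. So $K_j\subset\Theta$ for some $j\ge l$. Taking $n'=j$ and $K=K_j$ proves (R3).

In Corollary 1, $\omega_n(\theta)\le n^2+4n|\theta|$, the loss is strictly convex, and $X$ has constant risk. Thus Corollary 2 applies. By Jensen's inequality, the dominating procedure can be taken nonrandomized. ∎

### B.6. Proofs of Lemma 4 and Theorem 3

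For Lemma 4, consider the functions

$$\theta\mapsto c\,[R(\theta,\delta')-R(\theta,\delta)]+E_\theta f-Qf,$$

where $c\ge0$, $\delta'$ is a procedure, and $f$ is bounded and measurable. They form a convex cone, because procedures can be mixed.

Suppose that none of them has a negative supremum. By the Hahn–Banach theorem, the cone can be separated from the open cone of bounded functions with negative supremum. The separating functional, once normalized, is a finitely additive prior $\Pi$ that is nonnegative on the first cone. Taking $c=0$ and both signs of $f$ shows that its predictive distribution is $Q$. Taking $f=0$ shows that $\delta$ is Bayes for $\Pi$. This contradicts the hypothesis.

So one of the functions is at most $-\alpha<0$. If $c=0$, we may take $\delta'=\delta$ and $c=1$ instead. Then $\delta'$ and $(f-Qf+\alpha)/c$ have the required properties. This proves Lemma 4.

*Theorem 3(ii).* Let $\delta'$ be another Bayes procedure, and let $s(x)$ be the mean squared distance between its action at $x$ and $\delta(x)$. The midpoint procedure has risk

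$$\tfrac12R(\theta,\delta)+\tfrac12R(\theta,\delta')-\tfrac14E_\theta s.$$

Since $\delta$ is Bayes, $Qs=0$. Hence $s=0$ almost surely under every $P_\theta$, and Lemma 1 applies.

*Theorem 3(i).* Suppose that $\delta$ is not Bayes for any prior of the stated kind. We construct a partner $d$ for which $(\delta,d)$ is dominated.

List as $\delta_1,\delta_2,\dots$ the simple functions on a countable generating algebra that take values in a fixed countable dense subset of the ball. List each one twice. These functions are dense among the nonrandomized procedures in $L^1(Q)$, for every probability $Q$. Call $(n,f)$ a *contract* if $f$ is bounded and measurable and

$$R(\theta,\delta_n)+E_\theta f<R(\theta,\delta)\quad\text{for all }\theta.$$

For every countably additive probability $Q$, there is a contract with $Qf>0$. To see this, take $\delta'$ and $f_0$ from Lemma 4. By Jensen's inequality, we may assume that $\delta'$ is nonrandomized. Identity (2), summed over coordinates, gives $|L(\theta,a)-L(\theta,b)|\le4\|a-b\|$. Choose $n$ with $Q\|\delta_n-\delta'\|\le Qf_0/8$, and put

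$$f=f_0-4\|\delta_n-\delta'\|-Qf_0/4.$$

Then $(n,f)$ is a contract, and $Qf\ge Qf_0/4>0$.

The second problem has the contracts as its parameters. Under $(n,f)$, the observation $Y$ equals $n$ or $0$, each with probability $1/2$. The action space is the disjoint union of $\{0,1,2,\dots\}$ and the first sample space. With $c=\sup|f|$, the losses are as follows.

| Action | Loss under $(n,f)$ |
|---|---|
| $n$ | $0$ |
| $0$ | $c$ |
| any other integer | $2c+1$ |
| a sample point $x$ | $c+f(x)$ |

The procedure $d(y)=y$ has risk $c/2$. We show that it is admissible. Consider a rival whose risk is nowhere larger. Suppose that, at $Y=0$, it chooses each $n\ge1$ with probability $s_n$, and chooses sample points according to a subprobability $Q'$. Put $s=\sum_{n\ge1}s_n$. Its loss at $Y=n$ is nonnegative, so for every contract,

$$Q'f+(s-s_n)(2c+1)\le sc.$$

Each procedure was listed twice, and one of its two indices has $s_n\le s/2$. Therefore $Q'f+s/2\le0$ for every $f$ that occurs in a contract. If $Q'\ne0$, some contract has $Q'f>0$, which is impossible. So $Q'=0$, and then $s=0$. The rival chooses $0$ at $Y=0$, and its risk is at least $c/2$. Thus $d$ is admissible.

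In the sum of the two problems, use the actions $(\delta_n(X),n)$ when $Y=n\ge1$, and $(\delta(X),X)$ when $Y=0$. At the parameter $(\theta,(n,f))$, the total risk is

$$\tfrac12R(\theta,\delta_n)+\tfrac12R(\theta,\delta)+\tfrac12(c+E_\theta f)<R(\theta,\delta)+\tfrac c2.$$

So $(\delta,d)$ is dominated. ∎

### B.7. Proof of Proposition 1

Let $G_j$ be a Blyth sequence for $d$. Choose indices $j(k)$ with $k\,r(G_{j(k)},d)\to0$. Then choose $h_k\ge k$ with $|G_{j(k)}|e^{-h_k}\to0$.

Put $z_1=0$ and $z_{k+1}=z_k+2h_k$. Let $V(\theta)=\theta$ for $\theta\le0$, and let

$$V(\theta)=-\min(\theta-z_k,\ z_{k+1}-\theta)\quad\text{on }[z_k,z_{k+1}].$$

Take $\delta=d_V$. Each interval $[z_k,z_{k+1}]$ has prior mass between $1$ and $2$, so $m=e^V*\varphi$ is not integrable. The estimator $\delta$ determines $m$ up to a constant factor, and a proper prior has an integrable marginal. Hence $\delta$ is not proper Bayes.

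Let $u_k$ equal $1$ up to $z_k+h_k$, fall linearly to zero over the next unit interval, and vanish afterwards. The measure $dF_k=u_k^2e^V\,d\theta$ has mass at most $2k+1$. By Lemma 2(ii),

$$r(F_k,\delta)\le Ce^{1-h_k}.$$

So $F_k$ is a Blyth sequence for $\delta$. By (4), $F_k\times G_{j(k)}$ is a Blyth sequence for $(\delta,d)$. Both are admissible by Lemma 2(i). ∎
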